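\documentclass[11pt, oneside, reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb, mathrsfs, mathtools, enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Gu}{G^{(0)}}
\newcommand{\cg}{\mathscr{C}_c(G)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[On isotropy fibres of ideals and partitions of unity]{On isotropy fibres of ideals and partitions of unity in groupoid C*-algebras}
\author{Claude}
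\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the theorem of Gonzales and Hume that an ideal in the $C^*$-algebra of an amenable, possibly non-Hausdorff, \'etale groupoid can be recovered from its isotropy fibres. The proof averages a partition of unity on the unit space. It uses neither the Hausdorff cover, nor the Effros--Hahn theorem, nor disintegration of representations, and it removes the assumption of second countability.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be an \'etale groupoid. For each unit $x$, restriction of functions to the isotropy group gives a contraction $\eta_x\colon C^*(G)\to C^*(G^x_x)$. Christensen and Neshveyev \cite{CN24} called the images $I_x\coloneqq\eta_x(I)$ of an ideal $I$ its \emph{isotropy fibres}, and asked when they determine $I$. They showed that they do if $G$ is amenable, second-countable and Hausdorff (\cite[Theorem~2.10]{CN24}). Gonzales and Hume removed the Hausdorff assumption (\cite[Theorem~A]{GH}), and this is the basis of their density theorems for the singular ideal.

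The existing proof has three layers. In \cite{GH}, ideals, their fibres and amenability are transferred to the Hausdorff cover of $G$, using the theory developed in \cite{BGHL}. The Hausdorff case is deduced in \cite{CN24} from the generalised Effros--Hahn conjecture. That conjecture was proved for groupoids by Ionescu and Williams \cite{IW09}, building on work of Sauvageot, Gootman--Rosenberg and Renault (\cite{Sau79}, \cite{GR79}, \cite{Ren91}). Its proof is measure-theoretic and starts from Renault's disintegration theorem. A streamlined account of disintegration for \'etale groupoids has recently appeared (\cite{Nes26}), but we know of no proof of the theorem on isotropy fibres that avoids the Effros--Hahn theory, even for Hausdorff groupoids.

The purpose of this paper is to replace all three layers by an elementary argument. It has two ingredients, both proved in full below.
\begin{itemize}
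\item If $\eta_x(a^*a)\in I_x$, then $a$ becomes small modulo $I$ when it is cut down to a small neighbourhood of $x$. If this holds at every unit, then the triangle inequality gives the same conclusion near every finite set of units.
\item If $G$ is amenable, then $a$ is close to an average of its cut-downs to small neighbourhoods of finite sets of units.
\end{itemize}

\medskip
We now state the results. The first contains \cite[Theorem~A]{GH}, and has no countability hypothesis.

\begin{introthm}[See Theorem~\ref{thm:main}]\label{intro:main}
Let $G$ be an amenable \'etale groupoid, not necessarily Hausdorff or second-countable. Every ideal $I$ in $C^*(G)$ satisfies
\[
I=\{a\in C^*(G)\colon \eta_x(a^*a)\in I_x\text{ for all }x\in\Gu\}.
\]
In particular, two ideals with the same isotropy fibres are equal.
\end{introthm}

Amenability enters only through the next result, which makes the second ingredient precise.

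\begin{introthm}[See Theorem~\ref{thm:partition}]\label{intro:partition}
Let $G$ be an amenable \'etale groupoid, and let $\mathcal V$ be a collection of open subsets of $\Gu$ such that every finite subset of $\Gu$ lies in a member of $\mathcal V$. Given $a\in C^*(G)$ and $\varepsilon>0$, there are non-negative $\zeta_1,\dots,\zeta_n\in C_c(\Gu)$, each vanishing outside a member of $\mathcal V$, such that
\[
\sum_j\zeta_j^2\le1\qquad\text{and}\qquad\Big\|a-\sum_j\zeta_ja\zeta_j\Big\|<\varepsilon .
\]
\end{introthm}

The construction is easiest to see for a homeomorphism $T$ of a compact space. Take a partition of unity $(\varphi_j)$ and put $\zeta_j^2=\frac1N\sum_{k=0}^{N-1}\varphi_j\circ T^k$. The new partition is invariant up to an $\ell^1$-error of $2/N$, \emph{however fine the original partition is}. We may therefore fix $N$ first, and then take $(\varphi_j)$ so fine that each $\zeta_j$ lives in a small neighbourhood of $N$ points.

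Together with Hume's description of the fibres of the singular ideal $J$ (\cite{Hume}), Theorem~\ref{intro:main} gives the density criterion \cite[Theorem~B]{GH} just as in that paper.

\begin{introcor}[See Corollary~\ref{cor:singular}]
For an amenable second-countable \'etale groupoid $G$, the subalgebra $J\cap\cg$ is dense in $J$ exactly when $J_x\cap\mathbb C[G^x_x]$ is dense in $J_x$ for every unit $x$.
\end{introcor}

Several of the ideas come from earlier work. The first ingredient (Lemma~\ref{lem:local}) is known: it follows from the norm formula of Christensen and Neshveyev (\cite[Theorem~2.4]{CN22}, \cite[Theorem~1.8]{CN24}). The proof we include uses the factorisation of states through isotropy groups, as in \cite[Proposition~1.11]{CN24} and \cite{AS94}. Almost invariant partitions of unity and the maps $a\mapsto\sum_j\zeta_ja\zeta_j$ are familiar from nuclear dimension estimates (\cite{GWY17}) and from the study of Property~A (\cite{SZ20}). Averaging a partition over F{\o}lner sets is also a known device (see \cite[Section~5]{EFR}, for example). What we have not found in the literature is the observation that amenability alone gives such partitions for every collection $\mathcal V$ as in Theorem~\ref{intro:partition}, and that this suffices to recover ideals. For a purely algebraic analogue of Theorem~\ref{intro:main}, due to Demeneghi and Steinberg, see \cite{Ste21}.

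\medskip
Section~\ref{sec:prelim} fixes notation. Theorem~\ref{intro:partition} is proved in Section~\ref{sec:partition}, and Theorem~\ref{intro:main} in Section~\ref{sec:ideals}. Section~\ref{sec:density} contains the application to the singular ideal.

\section{Preliminaries}\label{sec:prelim}

\subsection{\'Etale groupoids}
Our conventions agree with \cite{GH}. An \emph{\'etale groupoid} is a topological groupoid $G$ whose unit space $\Gu$ is locally compact and Hausdorff, and whose range and source maps $r,s\colon G\to\Gu$ are local homeomorphisms. Compact subsets of $G$ need not be closed. We write $G_x=s^{-1}(x)$, $G^x=r^{-1}(x)$ and $G^x_x=G_x\cap G^x$. An \emph{open bisection} is an open set on which $r$ and $s$ are injective.

For an open bisection $U$, we extend functions in $C_c(U)$ by zero to $G$. The span of all these functions is \emph{Connes' algebra} $\cg$, with operations
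\[
(f_1f_2)(g)=\sum_{h\in G_{s(g)}}f_1(gh^{-1})f_2(h),\qquad f^*(g)=\overline{f(g^{-1})}.
\]
Its completion in the largest $C^*$-norm is $C^*(G)$. Ideals in $C^*$-algebras are closed and two-sided. For $\varphi,\psi\in C_c(\Gu)$ and $f\in\cg$ we have
\begin{equation}\label{eq:module}
(\varphi f\psi)(g)=\varphi(r(g))\,f(g)\,\psi(s(g)).
\end{equation}
If $U$ is an open bisection, then
\begin{equation}\label{eq:bisection}
\norm f\le\norm f_\infty\qquad\text{for all }f\in C_c(U),
\end{equation}
because $f^*f$ belongs to $C_c(\Gu)$ and has supremum norm $\norm f_\infty^2$.

We also need a standard inequality. If $z_1,\dots,z_n$ are self-adjoint elements of a $C^*$-algebra with $\norm{\sum_jz_j^2}\le1$, then
\begin{equation}\label{eq:row}
\Big\|\sum_jz_jb_jz_j\Big\|\le\max_j\norm{b_j}
\end{equation}
for all elements $b_1,\dots,b_n$. Indeed, the sum equals $R\operatorname{diag}(b_1,\dots,b_n)R^*$, where the row $R=(z_1,\dots,z_n)$ has norm at most $1$.

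\subsection{Amenability}
For $\xi\in\cg$, $x\in\Gu$ and $g\in G$, put
\[
m_\xi(x)\coloneqq\sum_{h\in G^x}\xi(h),\qquad
\Delta_\xi(g)\coloneqq\sum_{h\in G^{r(g)}}\abs{\xi(h)-\xi(g^{-1}h)}.
\]
Although $\xi$ may be discontinuous, $m_\xi$ always lies in $C_c(\Gu)$. By linearity it is enough to see this for $\xi\in C_c(U)$ with $U$ an open bisection. In that case $m_\xi$ is the extension by zero of $\xi\circ(r|_U)^{-1}\in C_c(r(U))$, which is continuous since $\Gu$ is Hausdorff.

\begin{dfn}[{\cite[Definition~2.7]{Ren15}, \cite[Section~6]{BGHL}}]\label{dfn:amenable}
An \'etale groupoid $G$ is \emph{amenable} if there is a net $(\xi_i)$ of non-negative functions in $\cg$ such that $m_{\xi_i}\le1$ for all $i$, $m_{\xi_i}\to1$ uniformly on compact subsets of $\Gu$, and $\Delta_{\xi_i}\to0$ uniformly on compact subsets of $G$.
\end{dfn}

\subsection{Isotropy fibres of ideals}
For $x\in\Gu$, the restriction map $\eta_x\colon\cg\to\mathbb C[G^x_x]$ preserves adjoints and extends to a contraction $\eta_x\colon C^*(G)\to C^*(G^x_x)$ (\cite[Lemma~1.4]{CN24}). The \emph{isotropy fibre} of an ideal $I\trianglelefteq C^*(G)$ at $x$ is $I_x\coloneqq\eta_x(I)$. The existence of the contraction $\eta_x$, which is needed to state Theorem~\ref{intro:main}, is the only result on groupoid $C^*$-algebras that we quote in its proof.

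\section{Almost invariant partitions of unity}\label{sec:partition}

\begin{thm}\label{thm:partition}
Let $G$ be an amenable \'etale groupoid, and let $\mathcal V$ be a collection of open subsets of $\Gu$ such that every finite subset of $\Gu$ lies in a member of $\mathcal V$. Given $a\in C^*(G)$ and $\varepsilon>0$, there are non-negative $\zeta_1,\dots,\zeta_n\in C_c(\Gu)$, each vanishing outside a member of $\mathcal V$, such that $\sum_j\zeta_j^2\le1$ and $\norm{a-\sum_j\zeta_ja\zeta_j}<\varepsilon$.
\end{thm}

\begin{proof}
Let $\xi$ be a term of a net as in Definition~\ref{dfn:amenable}. It vanishes outside a set $L$ that is a finite union of compact subsets of open bisections. For each $y\in\Gu$ the set $r(L\cap G_y)$ is finite, so it lies in some $V_y\in\mathcal V$. The set $s(L\setminus r^{-1}(V_y))$ is compact, hence closed in $\Gu$, and it does not contain $y$. Its complement $W_y$ is therefore an open neighbourhood of $y$, and
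\begin{equation}\label{eq:W}
h\in L\ \text{ and }\ s(h)\in W_y\quad\Longrightarrow\quad r(h)\in V_y .
\end{equation}
Cover the compact set $s(L)$ by $W_{y_1},\dots,W_{y_n}$, and choose non-negative $\varphi_j\in C_c(W_{y_j})$ whose sum is at most $1$ everywhere and equals $1$ on $s(L)$. Define
\[
\zeta_j(x)\coloneqq\Big(\sum_{h\in G^x}\xi(h)\,\varphi_j(s(h))\Big)^{1/2}.
\]
Then $\zeta_j^2=m_{\xi\varphi_j}$, so $\zeta_j\in C_c(\Gu)$. By \eqref{eq:W}, $\zeta_j$ vanishes outside $V_{y_j}$. Moreover, $\sum_j\zeta_j^2=m_\xi\le1$.

Let $g\in G$. The map $h\mapsto g^{-1}h$ is a bijection $G^{r(g)}\to G^{s(g)}$ that preserves sources. Hence
\begin{equation}\label{eq:invariance}
\sum_j\abs{\zeta_j(r(g))^2-\zeta_j(s(g))^2}
\le\sum_j\sum_{h\in G^{r(g)}}\abs{\xi(h)-\xi(g^{-1}h)}\,\varphi_j(s(h))\le\Delta_\xi(g).
\end{equation}
Consider the continuous function $\theta(g)\coloneqq\sum_j\zeta_j(r(g))\zeta_j(s(g))$ on $G$. For $u,v\ge0$ we have $uv\ge\min(u^2,v^2)\ge u^2-\abs{u^2-v^2}$. This and \eqref{eq:invariance} give the first of the following inequalities, and Cauchy--Schwarz gives the second:
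\begin{equation}\label{eq:theta}
m_\xi(r(g))-\Delta_\xi(g)\le\theta(g)\le1 .
\end{equation}
The map $\Phi(b)\coloneqq\sum_j\zeta_jb\zeta_j$ is a contraction on $C^*(G)$ by \eqref{eq:row}. By \eqref{eq:module}, it acts on $\cg$ as pointwise multiplication by $\theta$.

Carry out this construction for every $\xi_i$, and denote the results by $\theta_i$ and $\Phi_i$. By \eqref{eq:theta}, $\theta_i\to1$ uniformly on compact subsets of $G$. If $f\in C_c(U)$ for an open bisection $U$, then $\Phi_i(f)-f$ also lies in $C_c(U)$, and \eqref{eq:bisection} gives
\[
\norm{\Phi_i(f)-f}\le\sup_{g\in U}\,\abs{\theta_i(g)-1}\,\abs{f(g)}\longrightarrow0 .
\]
Such functions span a dense subspace and the $\Phi_i$ are contractions, so $\Phi_i(a)\to a$. The functions $\zeta_j$ attached to a sufficiently large $i$ have the required properties.
\end{proof}

\section{Recovering an ideal from its isotropy fibres}\label{sec:ideals}

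A \emph{cut-off} at $x\in\Gu$ is a function $\chi\in C_c(\Gu)$ with $0\le\chi\le1$ that equals $1$ on a neighbourhood of $x$. The supports of the cut-offs at $x$ form a neighbourhood base at $x$. We regard the cut-offs as a net, directed by reverse inclusion of supports. The following lemma does not require amenability.

\begin{lem}[{cf.\ \cite[Theorem~1.8]{CN24}}]\label{lem:local}
Let $G$ be an \'etale groupoid, $x\in\Gu$ and $c\in C^*(G)$. If $\eta_x(c)=0$, then $\norm{\chi c\chi}\to0$ along the net of cut-offs at $x$.
\end{lem}

\begin{proof}
Suppose first that $c\in\cg$, and write $c=\sum_kf_k$ with $f_k\in C_c(U_k)$ for open bisections $U_k$. If $U_k$ misses $G^x_x$, then the compact set $(r,s)(\supp f_k)\subseteq\Gu\times\Gu$ misses $(x,x)$, so $\chi f_k\chi=0$ eventually. Every other $U_k$ contains exactly one element of $G^x_x$. Grouping the terms according to this element, we may assume that all the $U_k$ contain the same $g\in G^x_x$ and that $c(g)=0$. Then $c$ is continuous on the open bisection $U=\bigcap_kU_k$. As soon as $\supp\chi\subseteq s(U)$, the function $\chi c\chi$ vanishes outside the compact set $U\cap s^{-1}(\supp\chi)$, because $s$ is injective on each $U_k$. These compact sets shrink to $g$, so $\norm{\chi c\chi}\to0$ by \eqref{eq:bisection}.

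For general $c$, taking real and imaginary parts, we may assume that $c=c^*$. Suppose that $\norm{\chi c\chi}\ge\delta>0$ along a subnet, and choose states $\rho_\chi$ on $C^*(G)$ with $\abs{\rho_\chi(\chi c\chi)}\ge\delta$. Let $\omega$ be a weak$^*$ cluster point, along this subnet, of the positive contractive functionals $\rho_\chi(\chi\,\cdot\,\chi)$. Then $\omega$ is positive and $\abs{\omega(c)}\ge\delta$. By the first paragraph, $\omega$ vanishes on $\cg\cap\ker\eta_x$.

Given $b\in\mathbb C[G^x_x]$, choose for each $g$ in its support an open bisection $U_g\ni g$ and $f_g\in C_c(U_g)$ with $f_g(g)=1$. The function $f=\sum_gb(g)f_g$ agrees with $b$ on $G^x_x$ and vanishes on $G_x\setminus G^x_x$. Hence $\eta_x(f)=b$ and $\eta_x(f^*f)=b^*b$. It follows that $\omega=\tau\circ\eta_x$ on $\cg$ for a linear functional $\tau$ on $\mathbb C[G^x_x]$, and that $\tau(b^*b)=\omega(f^*f)\ge0$. By the GNS construction, $\tau$ extends to a bounded functional on the full group $C^*$-algebra $C^*(G^x_x)$. By continuity, $\omega(c)=\tau(\eta_x(c))=0$, a contradiction.
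\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $G$ be an amenable \'etale groupoid and $I$ an ideal in $C^*(G)$. An element $a\in C^*(G)$ lies in $I$ if and only if $\eta_x(a^*a)\in I_x$ for all $x\in\Gu$. Consequently, an ideal $K$ in $C^*(G)$ equals $I$ if and only if $K_x=I_x$ for all $x\in\Gu$.
\end{thm}

\begin{proof}
If $a\in I$, then $a^*a\in I$ and so $\eta_x(a^*a)\in I_x$ for all $x$. For the converse, assume that $\eta_x(a^*a)\in I_x$ for all $x$, and let $q\colon C^*(G)\to C^*(G)/I$ be the quotient map. Given $x$, choose $b\in I$ with $\eta_x(b)=\eta_x(a^*a)$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:small}
\norm{q(a\chi)}^2=\norm{q(\chi(a^*a-b)\chi)}\longrightarrow0
\end{equation}
along the net of cut-offs at $x$.

Fix $\varepsilon>0$. Let $\mathcal V$ consist of the open sets $V\subseteq\Gu$ for which there is $\psi\in C_c(\Gu)$ with $\psi|_V=1$ and $\norm{q(a\psi)}<\varepsilon$. Every finite set $F\subseteq\Gu$ lies in a member of $\mathcal V$. Indeed, by \eqref{eq:small} there are cut-offs $\chi_x$ at the points $x\in F$ with pairwise disjoint supports and $\norm{q(a\chi_x)}<\varepsilon/\abs F$, and we may take $\psi=\sum_{x\in F}\chi_x$.

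Let $\zeta_1,\dots,\zeta_n$ be given by Theorem~\ref{thm:partition}. By the definition of $\mathcal V$, there are $\psi_j\in C_c(\Gu)$ with $\psi_j\zeta_j=\zeta_j$ and $\norm{q(a\psi_j)}<\varepsilon$. Applying \eqref{eq:row} in $C^*(G)/I$, we obtain
\[
\norm{q(a)}\le\varepsilon+\Big\|\sum_jq(\zeta_j)\,q(a\psi_j)\,q(\zeta_j)\Big\|\le2\varepsilon .
\]
As $\varepsilon$ was arbitrary, $a\in I$.

Finally, suppose that $K_x=I_x$ for all $x$. Every $a\in K$ satisfies $\eta_x(a^*a)\in K_x=I_x$ for all $x$, so $K\subseteq I$. By symmetry $K=I$. The reverse implication is immediate.
\end{proof}

\begin{rmk}
The set $\{a\colon\eta_x(a^*a)\in I_x\text{ for all }x\}$ is the intersection of the induced ideals $\operatorname{Ind}I_x$ (see the proof of \cite[Corollary~2.9]{CN24}). Thus, for any amenable \'etale groupoid, every ideal is an intersection of ideals induced from isotropy groups. The Effros--Hahn theorem makes the finer assertion, for second-countable Hausdorff groupoids, that each primitive ideal is induced from a single isotropy group. We neither use nor reprove that assertion.
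\end{rmk}

\section{Application to the singular ideal}\label{sec:density}

For completeness, we recall how the density criterion follows. The deduction is that of \cite[Section~3]{GH}, and nothing in this section is used above. We need the fact that isotropy fibres of ideals are closed (\cite[Lemma~2.1]{CN24}).

\begin{prp}\label{prp:dense}
Let $G$ be an amenable \'etale groupoid and $I$ an ideal in $C^*(G)$. Then $I\cap\cg$ is dense in $I$ if and only if $\eta_x(I\cap\cg)$ is dense in $I_x$ for every $x\in\Gu$.
\end{prp}

\begin{proof}
The closure $K$ of $I\cap\cg$ is an ideal in $C^*(G)$. Since $\eta_x$ is continuous and $K_x$ is closed, $K_x$ is the closure of $\eta_x(I\cap\cg)$. Now apply Theorem~\ref{thm:main} to $I$ and $K$.
\end{proof}

Let $G$ be amenable and second-countable, so that $C^*(G)=C^*_r(G)$ (\cite[Corollary~6.10]{BGHL}). The \emph{singular ideal} $J$ consists of those elements which, viewed as functions on $G$, vanish on a dense set. Hume proved that
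\begin{equation}\label{eq:Hume}
J_x=\bigcap_{X\in\mathcal X(x)}\ker\lambda_{G^x_x/X}
\qquad\text{and}\qquad
\eta_x(J\cap\cg)=J_x\cap\mathbb C[G^x_x]
\end{equation}
for every $x\in\Gu$ (\cite[Theorem~5.5 and Proposition~5.19]{Hume}). Here $\lambda_{G^x_x/X}$ is the quasi-regular representation of $C^*(G^x_x)$, and $\mathcal X(x)$ is the following collection of subgroups of $G^x_x$. Call a unit $y$ \emph{Hausdorff} if no element of $G^y_y\setminus\{y\}$ lies in the closure of $\Gu$. Then $X\in\mathcal X(x)$ if some net of Hausdorff units converges to every point of $X$ and has no other cluster points. Proposition~\ref{prp:dense} and \eqref{eq:Hume} give the following.

\begin{cor}[{\cite[Theorem~B]{GH}}]\label{cor:singular}
Let $G$ be an amenable second-countable \'etale groupoid. Then $J\cap\cg$ is dense in $J$ exactly when, for every $x\in\Gu$, the ideal $J_x=\bigcap_{X\in\mathcal X(x)}\ker\lambda_{G^x_x/X}$ is the closure of its intersection with $\mathbb C[G^x_x]$.
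\end{cor}

\begin{thebibliography}{99}

\bibitem{AS94} R. J. \textsc{Archbold} and J. S. \textsc{Spielberg}, \emph{Topologically free actions and ideals in discrete $C^*$-dynamical systems}, Proc. Edinburgh Math. Soc. (2) \emph{37} (1994), 119--124.

\bibitem{BGHL} K. A. \textsc{Brix}, J. \textsc{Gonzales}, J. B. \textsc{Hume} and X. \textsc{Li}, \emph{On Hausdorff covers for non-Hausdorff groupoids}, preprint, arXiv:2503.23203.

\bibitem{CN22} J. \textsc{Christensen} and S. \textsc{Neshveyev}, \emph{(Non)exotic completions of the group algebras of isotropy groups}, Int. Math. Res. Not. IMRN (2022), no. 19, 15155--15186.

\bibitem{CN24} J. \textsc{Christensen} and S. \textsc{Neshveyev}, \emph{Isotropy fibers of ideals in groupoid $C^*$-algebras}, Adv. Math. \emph{447} (2024), Paper No. 109696.

\bibitem{EFR} U. \textsc{Enstad}, G. \textsc{Favre} and S. \textsc{Raum}, \emph{Free actions of polynomial growth Lie groups and classifiable $C^*$-algebras}, arXiv:2307.15013.

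\bibitem{GH} J. \textsc{Gonzales} and J. B. \textsc{Hume}, \emph{On dense subalgebras of the singular ideal in groupoid $C^*$-algebras}, arXiv preprint, November 2025.

\bibitem{GR79} E. C. \textsc{Gootman} and J. \textsc{Rosenberg}, \emph{The structure of crossed product $C^*$-algebras: a proof of the generalized Effros--Hahn conjecture}, Invent. Math. \emph{52} (1979), 283--298.

\bibitem{GWY17} E. \textsc{Guentner}, R. \textsc{Willett} and G. \textsc{Yu}, \emph{Dynamic asymptotic dimension: relation to dynamics, topology, coarse geometry, and $C^*$-algebras}, Math. Ann. \emph{367} (2017), 785--829.

\bibitem{Hume} J. B. \textsc{Hume}, \emph{Characterizations of zero singular ideal in \'etale groupoid $C^*$-algebras via compressible maps}, preprint, arXiv:2509.07262.

\bibitem{IW09} M. \textsc{Ionescu} and D. P. \textsc{Williams}, \emph{The generalized Effros--Hahn conjecture for groupoids}, Indiana Univ. Math. J. \emph{58} (2009), 2489--2508.

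\bibitem{Nes26} S. \textsc{Neshveyev}, \emph{A disintegration theorem for non-second-countable \'etale groupoids}, preprint, arXiv:2607.06010.

\bibitem{Ren91} J. \textsc{Renault}, \emph{The ideal structure of groupoid crossed product $C^*$-algebras}, J. Operator Theory \emph{25} (1991), 3--36.

\bibitem{Ren15} J. \textsc{Renault}, \emph{Topological amenability is a Borel property}, Math. Scand. \emph{117} (2015), 5--30.

\bibitem{Sau79} J.-L. \textsc{Sauvageot}, \emph{Id\'eaux primitifs induits dans les produits crois\'es}, J. Funct. Anal. \emph{32} (1979), 381--392.

\bibitem{SZ20} J. \textsc{\v{S}pakula} and J. \textsc{Zhang}, \emph{Quasi-locality and Property A}, J. Funct. Anal. \emph{278} (2020), 108299.

\bibitem{Ste21} B. \textsc{Steinberg}, \emph{Ideals of \'etale groupoid algebras and Exel's Effros--Hahn conjecture}, J. Noncommut. Geom. \emph{15} (2021), 829--839.

\end{thebibliography}
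\end{document}
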